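\documentclass{jpsj3}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Hh}{\mathbf{H}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\rr}{\hat{\mathbf{r}}}

\title{Sharp Worst-Case Limits for Public Exposure to Mobile Phones in Closed Areas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\inst{}
\kword{mobile phone, hot spot, boundary condition, passivity, causality,
local density of states, radiation pressure}

\begin{document}
\maketitle

Hondou\cite{Letter} estimated the average exposure level in a reflecting room of
volume $V$ as $\langle P\rangle=L^*W/(V\alpha)$. Here $W$ is the total emitted
power, $L^*$ the mean free path and $\alpha$ the probability of loss at a
reflection. Answering a Comment,\cite{Comment} he argued\cite{Reply} that a safety
assessment may not ignore focusing, assume an inverse-square decay, or fix the
number of phones. That argument leaves open how high the level at a single point
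can be. In this paper we derive two upper limits from Maxwell's equations and show
that their leading constants cannot be lowered. The first is set by the bandwidth
of the signals, and holds for arbitrary surroundings and any number of phones. The
second is set by the loss in the walls, and holds in every star-shaped room.

Later experiments found hot spots about 2000 times stronger than the free-space
level, and their authors called for a worst-case estimate.\cite{Hot} Power
balances\cite{Toro} and simulations of particular elevators\cite{Simba} do not
supply one. The closest general results come from photonics. Brightness theorems
limit the power that incoherent sources deliver to one channel,\cite{Bright} but
not the field that builds up at a resonance. That field is governed by the local
density of states. Its bounds at one frequency\cite{Miller} and over a Lorentzian
line\cite{Shim} diverge with the susceptibility of the material; the former grows
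as $\alpha^{-2}$ for a good conductor. Chao {\it et al.}\cite{Chao} obtained
finite-bandwidth bounds that do not diverge. They evaluated them in two dimensions,
where optimized structures generally came within an order of magnitude. For
star-shaped cavities, Lasenby\cite{Lasenby} bounded the total stored energy by the
wall loss, which controls the volume average. To our knowledge, neither of the
sharp local limits below has been given before.

We first state the limit set by the bandwidth. The exposure level at the origin is
$P=\overline{|\E(0)|^2}/Z_0$, where the bar is a time average and $Z_0$ is the
impedance of vacuum. Let the ball of radius $d$ about the origin be empty. Outside
it we allow any linear, time-invariant, causal and passive system, which includes
the walls, windows, passengers and antennas. Each phone is a generator feeding one
port of this system. The signals are stationary and mutually uncorrelated. The
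available power of each phone per unit frequency is at most $S$ for
$f_1\le f\le f_2$, and is zero elsewhere. Put
\[
B=f_2-f_1,\qquad \lambda_i=c/f_i,\qquad \delta=2Bd/c .
\]
With $n=\lceil\delta\rceil$, define
\begin{equation}
\varphi(t)=\pi t+\arctan(qt)+\frac{n\pi}{2},\qquad
q=\frac{2}{\delta}\tan\frac{\pi(n-\delta)}{2}\ge0 .
\label{phi}
\end{equation}
The solutions $t_j$ of $\varphi(t_j)=j\pi$, $j\in\mathbb Z$, will be called nodes.
They are symmetric about zero, with $t_0=-\delta/2$ and $t_n=\delta/2$. Set
\begin{equation}
M(\delta)=\sum_{j=0}^{n}\frac{\pi}{\varphi'(t_j)} .
\label{M}
\end{equation}
In particular $M=2/[1+\sin(\pi\delta)/(\pi\delta)]$ for $\delta\le1$, and
$M=\delta+1$ for integer $\delta$.

{\bf Result A.} {\it If $d\ge\lambda_1$, then for all such surroundings and any
number of phones,
\begin{equation}
P\le\frac{4\pi cS}{d\,\lambda_2^2}\,M(\delta)
\left(1+\frac{3\lambda_1^2}{d^2}\right).
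\label{A}
\end{equation}
For every fixed $\delta>0$, the ratio of the supremum of $P$ to the right-hand side
tends to $1$ as $d/\lambda_1\to\infty$. This remains true if only one phone and
reciprocal surroundings are allowed.}

We next state the limit set by the walls, at a single wave number
$k=2\pi/\lambda$. From now on fields are r.m.s.\ phasors with time factor
$e^{-i\omega t}$, and $\Hh$ denotes $Z_0$ times the magnetic field. Let the room
$\Omega$ be bounded and smooth, with outward normal $\nn$. We assume that it is
star-shaped about the origin, in the sense that $\rr\cdot\nn\ge\kappa>0$ on the
wall. A convex room has this property about each interior point. Here $d$ is the
distance from the origin to the wall. The fields are smooth near the wall and obey
the impedance condition $\E_t=\zeta\,\Hh\times\nn$, where the subscript marks the
tangential part and ${\rm Re}\,\zeta>0$. Let $\alpha$ be the minimum over the wall
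of the absorptivity $4\,{\rm Re}\,\zeta/|1+\zeta|^2$, and let the wall absorb at
most the power $W$.

The currents in the phones and in any other objects are supported inside $\Omega$.
We call the field that they would radiate in free space the direct field, and the
remainder $(\E^{\rm r},\Hh^{\rm r})$ the reflected field. Let $Q$ be the value of
$Z_0^{-1}\oint(|\E_t|^2+|\Hh_t|^2)\,dA$ on the wall for the direct field. With
$j_l$ the spherical Bessel functions, put
\[
P_{\rm r}=\frac{|\E^{\rm r}(0)|^2+|\Hh^{\rm r}(0)|^2}{Z_0},\qquad
G(x)=1-j_0(x)^2-j_1(x)^2 .
\]
Note that $G(x)=1-O(x^{-2})$ for large $x$.

{\bf Result B.} {\it In every such room,
\begin{equation}
P_{\rm r}\le\frac{2\pi}{3\kappa\lambda^2G(kd)}
\left[\sqrt{(4/\alpha-2)W}+\sqrt Q\,\right]^2 .
\label{B1}
\end{equation}
For good conductors the shape factor $\kappa$ drops out. Fix the room, and let
$\max|\zeta|\to0$ and $\alpha Q/W\to0$ while $k$ tends to a positive limit. Then
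\begin{equation}
\limsup\frac{\alpha P_{\rm r}}{W}\le\frac{8\pi}{3\lambda^2G(kd)} .
\label{B2}
\end{equation}
Equality is attained at the center of a sphere with $j_1(kd)=0$.}

The condition on $Q$ holds, for example, if $W$ is fixed and the currents stay
bounded and away from the wall. We prove Result A in steps (I)--(IV), and Result B
in step (V).

(I) {\it Passivity removes the number of phones:} Among the spherical waves that
are regular in the empty ball, only the three electric dipole waves contribute to
$\E(0)$. With $\psi(x)=xj_1(x)$, the one with $\E(0)=E_0\hat{\mathbf z}$ is
\begin{equation}
E_r=\frac{3E_0\psi(kr)}{(kr)^2}\cos\theta,\qquad
(E_\theta,H_\phi)=-\frac{3E_0\sin\theta}{2kr}\bigl(\psi'(kr),\,i\psi(kr)\bigr).
\label{dip}
\end{equation}
On the sphere $r=d$ we use the inward and outward amplitudes
$(E_\theta\mp H_\phi)/2$, whose squared moduli differ by the Poynting flux.
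Normalize them to power over the sphere, and collect those of the three waves into
vectors $a,b\in\mathbb C^3$. Write $x=kd=\pi\nu$, so that $\nu=2fd/c$, and
\[
\Lambda(x)=\psi'(x)-i\psi(x)=\Bigl(i+\frac1x\Bigr)e^{-ix}-\frac{\sin x}{x^2}.
\]
The integral of $\sin^2\theta$ over directions is $8\pi/3$, so eq.~(\ref{dip})
gives
\begin{equation}
b=\Theta a,\qquad \Theta=\frac{\psi'+i\psi}{\psi'-i\psi},\qquad
\frac{|\E(0)|^2}{Z_0}=\frac{8\pi}{3\lambda^2}\frac{|a|^2}{|\Lambda|^2}.
\label{ball}
\end{equation}
The area $3\lambda^2/8\pi$ is familiar from Bassett's limit for focusing in a
single pass.\cite{Bassett} We have $|\Theta|=1$ on the real axis and $|\Theta|<1$
above it. The only zero of $\Lambda$ in the closed upper half plane is a simple one
at $x=0$.\cite{noteTheta}

Different spherical waves carry energy independently. Hence everything else,
including the other multipoles inside the ball, is a passive network joining the
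three dipole waves to the phones. If $s$ is the vector of generator amplitudes,
\begin{equation}
a=\Gamma b+Ts,\qquad \Gamma\Gamma^\dagger+TT^\dagger\le1 .
\label{net}
\end{equation}
We use the standard fact that the scattering matrix of a causal passive network is
analytic in the upper half plane and has norm at most one there.\cite{Youla} Nothing
else about the surroundings will be needed.

Put $K=\Theta\Gamma$. The matrix $1-K$ is invertible at almost every real
frequency, since its determinant is bounded, analytic and nonzero in the upper half
plane. Thus $a=(1-K)^{-1}Ts$. The spectral covariance matrix of $s$ is at most $S$
times the unit matrix, whatever its size. Equations (\ref{ball}) and (\ref{net})
therefore give
\begin{equation}
P\le\frac{4\pi cS}{d\,\lambda_2^2}\int_{\nu_1}^{\nu_2}\beta\,d\nu,\qquad
\beta=\frac{{\rm tr}\,[(1-K)^{-1}(1-KK^\dagger)(1-K^\dagger)^{-1}]}{3|\Lambda|^2},
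\label{beta}
\end{equation}
where $\nu_i=2f_id/c$ and $\nu_2-\nu_1=\delta$. This step is a form of Kirchhoff's
law, and $\beta\ge0$ plays the role of the local density of states relative to
vacuum.

(II) {\it Causality gives a sum rule:} Let ${\cal B}$ be the space of entire
functions of $\nu$ of exponential type at most $\pi$ that are square integrable on
the real axis, with norm $\|\cdot\|$. We claim that
\begin{equation}
\int_{-\infty}^{\infty}|h|^2\beta\,d\nu\le\|h\|^2+3\|h/x\|^2
\qquad\mbox{if } h\in{\cal B},\ h(0)=0 .
\label{sum}
\end{equation}
The argument follows de Branges' theory.\cite{deB} Band-limited test functions have
also long been used to estimate local spectra.\cite{Safarov}

Replace $K$ by $\rho K$ in $\beta$, with $0<\rho<1$. Multiplying out shows that the
resulting function is
\[
\beta_\rho=\frac{1}{|\Lambda|^2}
\Bigl(1+\frac23\,{\rm Re}\;{\rm tr}\,[\rho K(1-\rho K)^{-1}]\Bigr).
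\]
Let $\tilde h(\nu)=h(\nu^*)^*$. On the real axis,
\[
\frac{|h|^2}{|\Lambda|^2}\,{\rm tr}\,[K(1-\rho K)^{-1}]
=\frac{h}{\Lambda}\,\frac{\tilde h}{\Lambda}\,{\rm tr}\,[\Gamma(1-\rho K)^{-1}] .
\]
The first two factors on the right belong to the Hardy space $H^2$ of the upper
half plane. Indeed, $e^{ix}h$ and $e^{ix}\tilde h$ do so by the Paley--Wiener
theorem, $e^{ix}\Lambda\to i$ at infinity, and $h(0)=0$ cancels the zero of
$\Lambda$. The last factor is bounded and analytic. The product is thus in $H^1$,
and its integral vanishes. Letting $\rho\to1$, we obtain
$\int|h|^2\beta\le\int|h|^2/|\Lambda|^2$ from Fatou's lemma. Finally, for real $x$,
\[
|\Lambda|^2=1-j_0^2+j_1^2\ge1-j_0^2\ge\frac{x^2}{x^2+3},
\]
where the last step is the elementary inequality $1/\sin^2x\ge1/x^2+1/3$. This
proves eq.~(\ref{sum}).

(III) {\it The best test function fixes the constant:} Let $t=\nu-\nu_c$, where
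$\nu_c$ is the center of the band, and let $\chi$ be the indicator function of
$|t|\le\delta/2$. We need an entire function $F$ of type at most $2\pi$ such that
\begin{equation}
F\ge\chi,\qquad \int F\,dt=M,\qquad
F(t)\le\frac{4}{\pi^2(|t|-\delta/2)^2}\quad(|t|>\delta/2).
\label{F}
\end{equation}
Such majorants are due to Selberg,\cite{Vaaler} to Logan and
Donoho,\cite{Logan} and to Littmann,\cite{Littmann} whose nodes and quadrature
formula we use. We include a construction because we need the explicit tail bound.

Consider
\[
L(t)=\sqrt{1+q^2t^2}\,\sin\varphi(t)
=\sin\Bigl(\pi t+\frac{n\pi}2\Bigr)+qt\cos\Bigl(\pi t+\frac{n\pi}2\Bigr).
\]
This function is even or odd, and of type $\pi$. Its zeros are exactly the nodes,
because $e^{2i\varphi}=(-1)^ne^{2\pi it}(1+iqt)/(1-iqt)$ has modulus less than one
in the upper half plane. Let $L_m$ be its Hadamard product truncated to a symmetric
set of $m\ge n+3$ consecutive nodes. Let $U_m$ be the polynomial of degree at most
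$2m-3$ that equals $\chi$ at these nodes and has zero slope at all of them except
$\pm\delta/2$. By uniqueness $U_m$ is even, so $U_m'$ has degree at most $2m-5$.

Now $U_m'$ vanishes at $m-2$ nodes. By Rolle's theorem it also vanishes in each of
the $m-3$ gaps with equal end values. These are all its zeros, and they are simple.
Since $U_m$ rises from $t_{-1}$ to $t_0$, the $m-2$ nodes are its minima. Hence
$U_m\ge\chi$. Next put
\[
Y_m(t)=\frac{\delta\,L_m(t)}{L_m'(\delta/2)\,(t^2-\delta^2/4)} .
\]
The polynomial $U_m-Y_m^2$ satisfies the same conditions as $U_m$, except that it
vanishes at $\pm\delta/2$. If $n=1$ it is identically zero. If $n\ge2$ it rises
from $t_0$ to $t_1$, and the same count shows that the $m-2$ nodes are its maxima.
In both cases $U_m\le Y_m^2$ outside the band.

The even rational function $R_m=U_m/L_m^2$ is $O(t^{-4})$ and has poles only at
$t_0,\dots,t_n$. Its principal parts are those of $1/L_m^2$, apart from the two
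opposite residues at $\pm\delta/2$. These are fixed by the absence of a $t^{-2}$
term at infinity. As $m\to\infty$, $L_m\to L$ locally uniformly, so $R_m$ tends to
a rational function $R=O(t^{-4})$. Thus $U_m$ tends to the entire function
$F=L^2R$, which obeys
\begin{equation}
|F(t)|\le {\rm const}\cdot e^{2\pi|{\rm Im}\,t|}/(1+|t|^2).
\label{growth}
\end{equation}
We have $F\ge\chi$, with equality at every node. Since $|L|\le\sqrt{1+q^2t^2}$ and
$|L'(\delta/2)|\ge\pi\sqrt{1+q^2\delta^2/4}$, the bound by $Y_m^2$ gives, outside
the band,
\[
\sqrt{F(t)}\le\frac{2|t|}{\pi(t^2-\delta^2/4)}\le\frac{2}{\pi(|t|-\delta/2)} .
\]
By eq.~(\ref{growth}) we may close the contour and obtain
$\int Fe^{2il\varphi}dt=0$ for $l=1,2,\dots$. Summing the Poisson series, we find
\begin{equation}
\int F\,dt=\int\frac{(1-\rho^2)F\,dt}{|1-\rho e^{2i\varphi}|^2}
\ \longrightarrow\ \sum_j\frac{\pi F(t_j)}{\varphi'(t_j)}=M\qquad(\rho\to1).
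\label{quad}
\end{equation}
This establishes eq.~(\ref{F}). In particular $M\ge\delta$.

A nonnegative integrable function of type $2\pi$ can be written on the real axis as
$|g|^2$ with $g\in{\cal B}$.\cite{Boas} We apply this to $F$, regarded as a function
of $\nu$. By the sampling theorem, $|g|^2$ sums to $\|g\|^2=M$ over any lattice of
unit spacing, so $M\ge1$. With $x_1=\pi\nu_1=2\pi d/\lambda_1$, eq.~(\ref{F}) gives
$|g(0)|\le2/x_1$. Take
\[
h(\nu)=g(\nu)-g(0)\frac{\sin x}{x}.
\]
Then $h(0)=0$, $\|h\|^2=M-|g(0)|^2\le M$, and $|h|\ge1-2/x_1^2$ on the band.

To estimate $\|h/x\|$ we sample at half-integer $\nu$, where $\sum x^{-2}=1$ and
$\sum x^{-4}=1/3$. The points with $\nu\ge\nu_1/2$ contribute at most $4M/x_1^2$ to
$\sum|g|^2/x^2$. The others contribute at most $16/x_1^2$, by eq.~(\ref{F}).
Therefore
\[
\|h/x\|^2\le\frac{(\sqrt{4M+16}+2/\sqrt3)^2}{x_1^2}\le\frac{32M}{x_1^2}.
\]
The sum rule (\ref{sum}) now yields
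\[
\int_{\nu_1}^{\nu_2}\beta\,d\nu\le M\,\frac{1+96/x_1^2}{(1-2/x_1^2)^2}.
\]
The fraction is a convex function of $y=\lambda_1^2/d^2$. It equals $1$ at $y=0$
and is less than $4$ at $y=1$, so it is at most $1+3y$ in between. With
eq.~(\ref{beta}), this proves eq.~(\ref{A}).

(IV) {\it One phone reaches the limit:} We use an ideal spherical wall at $r=d$,
which connects the three dipole waves to a circuit and reflects all other waves, as
in Chu's model of an antenna.\cite{Chu} Fix $\delta$ and a small $\eta>0$. Choose
small numbers $\epsilon_1,\epsilon_2,\epsilon_3$ so that the points
$(t_j+\epsilon_l)/(1+\eta)$, $0\le j\le n$, are all distinct and lie strictly
inside the band. For $l=1,2,3$ define
\[
A_l(\nu)=\pm e^{2\pi i\eta\nu}\,\frac{w_l+i\nu}{w_l-i\nu}\,
\frac{(\nu-z_l)(\nu+z_l^*)}{(\nu-z_l^*)(\nu+z_l)},\qquad
z_l=\nu_c+\frac{\epsilon_l+i/q}{1+\eta}.
\]
The last factor is omitted if $q=0$. Each $A_l$ is a causal all-pass filter with a
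real impulse response. The sign and $w_l\in(0,\infty]$ can be chosen to give it any
phase at $\nu_c$.

Let $\nu_c\to\infty$. On the band, the phase slope of $\Theta$ tends to $2\pi$,
while the slopes due to $w_l$ and to the zero at $-z_l^*$ are $O(1/\nu_c)$. We can
thus make the phase of $\Theta A_l$ tend to $2\varphi((1+\eta)t-\epsilon_l)$,
uniformly and together with its derivative. For large $\nu_c$, the equations
$\Theta A_l=1$ then have distinct roots $\nu_{lj}$, $0\le j\le n$, inside the band.
The phase slopes there tend to $2(1+\eta)\varphi'(t_j)$.

We route each of these frequencies to its own dipole wave. Let
$p_l(\nu)=\prod_{l'\ne l}\prod_j(\nu^2-\nu_{l'j}^2)$. The even polynomial
$\sum_lp_l^2$ is positive on the real axis. It therefore equals $|p|^2$ there, for
a polynomial $p$ with zeros in the lower half plane and $p(-\nu^*)=p(\nu)^*$. The
functions $\tau_l=p_l/p$ are causal and satisfy $\sum_l|\tau_l|^2=1$ and
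$|\tau_l(\nu_{lj})|=1$. Connect the phone to a reflectionless reciprocal splitter
with transmissions $\tau_l$ and mutually isolated outputs. Join output $l$ to
dipole wave $l$ through the lossless reciprocal two-port
\[
A_l\begin{pmatrix}\rho&\sqrt{1-\rho^2}\\ \sqrt{1-\rho^2}&-\rho\end{pmatrix}.
\]
The whole network is passive, causal and reciprocal, and
\[
|a_l|^2=\frac{(1-\rho^2)|\tau_l|^2}{|1-\rho\,\Theta A_l|^2}\,|s|^2 .
\]
Let the phone have spectral density $S$ throughout the band. As $\rho\to1$, each
root contributes $2\pi$ divided by the phase slope to the integral of this fraction
over $\nu$, as in eq.~(\ref{quad}). These contributions add up to
$3M/(1+\eta)+o(1)$. Since $|\Lambda|\to1$ and $\lambda_1/\lambda_2\to1$,
eq.~(\ref{ball}) gives
\[
\sup P\ge\frac{4\pi cS}{d\,\lambda_2^2}\Bigl(\frac{M}{1+\eta}-o(1)\Bigr).
\]
As $\eta$ is arbitrary, Result A is proved.

(V) {\it The pressure on the wall limits a focus:} The reflected field satisfies
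$\nabla\times\E=ik\Hh$ and $\nabla\times\Hh=-ik\E$ in all of $\Omega$. For any such
field the momentum flux
\[
\sigma_{ij}=\tfrac12(|\E|^2+|\Hh|^2)\delta_{ij}-{\rm Re}\,(E_iE_j^*+H_iH_j^*)
\]
has zero divergence. Contracting it with $\mathbf r$ gives the known identity for
the stored energy,\cite{Lasenby,CMS}
\begin{equation}
\tfrac12\int_\Omega(|\E|^2+|\Hh|^2)\,dV=\oint r\;\rr\cdot\sigma\nn\,dA .
\label{vir}
\end{equation}
To reach a single point we contract it instead with the unit vector $\rr$, the
multiplier introduced by Morawetz for scalar waves.\cite{Morawetz} Since
$\partial_j\hat r_i=(\delta_{ij}-\hat r_i\hat r_j)/r$, we get
\begin{equation}
\int_\Omega\frac{|E_r|^2+|H_r|^2}{r}\,dV=\oint\rr\cdot\sigma\nn\,dA .
\label{mor}
\end{equation}
A small sphere about the origin makes no contribution, because $\sigma$ is bounded.

The function $\mathbf r\cdot\E$ solves the Helmholtz equation and has gradient
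$\E(0)$ at the origin. For $r<d$, the part of $E_r$ in spherical harmonics of
degree one is therefore $3\,\rr\cdot\E(0)\,j_1(kr)/(kr)$, and likewise for $H_r$.
On the left of eq.~(\ref{mor}) we keep only the region $r<d$ and, by orthogonality,
only these parts. The Bessel recurrences give $G'(x)=4j_1(x)^2/x$, and $G(0)=0$.
Hence
\begin{equation}
\frac{3\pi G(kd)}{k^2}\bigl(|\E(0)|^2+|\Hh(0)|^2\bigr)\le\oint\rr\cdot\sigma\nn\,dA .
\label{key}
\end{equation}

On the wall write $\rr\cdot\nn=\cos\gamma$. The electric part of
$\rr\cdot\sigma\nn$ is at most
\[
\tfrac12\cos\gamma\,(|\E_t|^2-|E_n|^2)+\sin\gamma\,|\E_t||E_n|
\le\frac{|\E_t|^2}{2\cos\gamma},
\]
as one sees by maximizing over $|E_n|$. The magnetic part is treated alike, so
\begin{equation}
\rr\cdot\sigma\nn\le(|\E_t|^2+|\Hh_t|^2)/(2\kappa).
\label{wall}
\end{equation}
For the total field the absorbed power is $Z_0^{-1}\oint{\rm Re}\,\zeta\,|\Hh_t|^2dA$,
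and $1+|\zeta|^2\le(4/\alpha-2)\,{\rm Re}\,\zeta$. Thus the total field obeys
\begin{equation}
Z_0^{-1}\oint(|\E_t|^2+|\Hh_t|^2)\,dA\le(4/\alpha-2)W .
\label{loss}
\end{equation}
We subtract the direct field, use the triangle inequality, and apply
eqs.~(\ref{key}) and (\ref{wall}) to the reflected field. This gives
eq.~(\ref{B1}).

For eq.~(\ref{B2}), take a sequence along which the upper limit is attained, and
scale the fields so that $4Z_0W/\alpha=1$. Then $Q\to0$. By eq.~(\ref{loss}) and
the boundary condition,
\[
\limsup\oint|\Hh^{\rm r}_t|^2dA\le1,\qquad \oint|\E^{\rm r}_t|^2dA\to0 .
\]
By eqs.~(\ref{vir}) and (\ref{wall}), the reflected fields are bounded in
$L^2(\Omega)$, and so are their curls. A subsequence therefore converges weakly,
together with its tangential traces. By interior regularity for the Helmholtz
equation it also converges at the origin. The limit solves Maxwell's equations with
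$\E_t=0$, and weak lower semicontinuity gives $\oint|\Hh_t|^2dA\le1$. The limit is
thus zero or a mode of the perfectly conducting room. It is smooth up to the wall,
where $H_n=0$ and
\[
\rr\cdot\sigma\nn=\tfrac12\cos\gamma\,(|\Hh_t|^2-|E_n|^2)\le\tfrac12|\Hh_t|^2 .
\]
Equation (\ref{key}) then gives, for every such mode,
\begin{equation}
|\E(0)|^2+|\Hh(0)|^2\le\frac{k^2}{6\pi G(kd)}\oint|\Hh_t|^2dA .
\label{mode}
\end{equation}
Undoing the scaling, we obtain eq.~(\ref{B2}).

For equality, take a sphere of radius $d$ with $\psi(kd)=0$ and a constant real
$\zeta\to0$. Drive it by a fixed current on a smaller concentric sphere that
radiates a magnetic dipole wave. Outside this current,
$E_\phi\propto[\xi(kr)+C\psi(kr)]\sin\theta/r$, where $\xi(x)=xh_1^{(1)}(x)$ is the
direct wave and $C\psi$ the reflected wave. The boundary condition reads
$\xi+C\psi=-i\zeta(\xi'+C\psi')$ at $x=kd$. Hence $|C|$ and the absorbed power $W$
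grow as $1/\zeta$, while $Q$ is fixed. The reflected wave dominates $\Hh_t$ on the
wall, and $\alpha/(4\zeta)\to1$. For this wave $E_r=0$, $H_r$ is purely of degree
one, and $\gamma=0$. Thus eq.~(\ref{mode}) is an equality, and so is
eq.~(\ref{B2}). Result B is proved. The same calculation applies to the electric
dipole wave (\ref{dip}) with $\psi'(kd)=0$. Only the term $|E_n|^2$ is then
discarded, so the electric field alone reaches the fraction $1-2/(kd)^2$ of the
limit.

These results make three of the points raised in Hondou's Reply quantitative.
Focusing can be very strong, but it is limited. For a uniform wall of area
${\cal A}$, the usual mean free path $L^*=4V/{\cal A}$ gives the average level
$4W/(\alpha{\cal A})$. For good conductors and $kd\gg1$, the worst hot spot exceeds
this by the factor $2\pi{\cal A}/(3\lambda^2)$, and no star-shaped room does worse.
The inverse-square law fails as a guarantee. For $\delta\ll1$ the worst level falls
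only as $1/d$, and since $M\ge\delta$ its leading term is never below
$8\pi SB/\lambda^2$. On the other hand, the number of phones does not enter the
limit (\ref{A}). Even phones on different channels add little: at $d=1$~m and fixed
$S$, widening the band from one narrow channel to 25~MHz raises $M$ only from 1.00
to 1.02.

Both limits concern the unperturbed field in the worst surroundings, and the
systems that approach them are idealized. They do not predict typical levels, which
do grow with the number of phones, and they say nothing about biological effects.
They do fix what can be guaranteed from the stated data. In the regimes where they
are sharp, any lower guaranteed level must rest on further information about the
room.

\begin{thebibliography}{99}
\bibitem{Letter} T. Hondou: J. Phys. Soc. Jpn. {\bf 71} (2002) 432, eq.~(5).
\bibitem{Comment} A. Kramer, J. Fr\"ohlich and N. Kuster: J. Phys. Soc. Jpn.
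{\bf 71} (2002) 3100.
\bibitem{Reply} T. Hondou: J. Phys. Soc. Jpn. {\bf 71} (2002) 3101;
arXiv:cond-mat/0211365.
\bibitem{Hot} T. Hondou {\it et al.}: J. Phys. Soc. Jpn. {\bf 75} (2006) 084801;
arXiv:physics/0703124.
\bibitem{Toro} A. Toropainen: Bioelectromagnetics {\bf 24} (2003) 63.
\bibitem{Simba} A. Y. Simba, T. Hikage, S. Watanabe and T. Nojima: IEEE Trans.
Microwave Theory Tech. {\bf 57} (2009) 1250.
\bibitem{Bright} H. Zhang, C. W. Hsu and O. D. Miller: arXiv:1810.02727;
D. A. B. Miller: arXiv:2608.12578.
\bibitem{Miller} O. D. Miller {\it et al.}: Opt. Express {\bf 24} (2016) 3329. For
numerically optimized metallic cavities, see W. Yao, M. Benzaouia, O. D. Miller and
S. G. Johnson: arXiv:2005.05374.
\bibitem{Shim} H. Shim, L. Fan, S. G. Johnson and O. D. Miller: Phys. Rev. X
{\bf 9} (2019) 011043; arXiv:1805.02140.
\bibitem{Chao} P. Chao, R. Kuate Defo, S. Molesky and A. Rodriguez:
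arXiv:2209.08668. For a recent review of such bounds, see O. D. Miller and
F. Monticone: arXiv:2605.24738.
\bibitem{Lasenby} R. Lasenby: arXiv:1912.11056, eqs.~(12)--(16).
\bibitem{Bassett} I. M. Bassett: Opt. Acta {\bf 33} (1986) 279.
\bibitem{noteTheta} The function $u(r)=\psi(xr)$ solves $-u''+2u/r^2=x^2u$. For
$x\ne0$, multiplying by $u^*$ and integrating over $0<r<1$ gives
$\psi'(x)\psi(x)^*=I_1/x-xI_2$, where $I_1=\int(|u'|^2+2|u|^2/r^2)\,dr$ and
$I_2=\int|u|^2dr$ are positive. Hence
$|\psi'-i\psi|^2-|\psi'+i\psi|^2=-4\,{\rm Im}\,(\psi'\psi^*)>0$ for
${\rm Im}\,x>0$. For real $x\ne0$, $\psi$ and $\psi'$ are real and do not vanish
together. Near zero, $\Lambda\simeq2x/3$.
\bibitem{Youla} D. C. Youla, L. J. Castriota and H. J. Carlin: IRE Trans. Circuit
Theory {\bf 6} (1959) 102.
\bibitem{deB} L. de Branges: {\it Hilbert Spaces of Entire Functions}
(Prentice-Hall, Englewood Cliffs, 1968).
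\bibitem{Safarov} Yu. Safarov: J. Funct. Anal. {\bf 185} (2001) 111. Extremal
majorants were applied to densities of states in conformal field theory by
B. Mukhametzhanov and S. Pal: arXiv:2003.14316.
\bibitem{Vaaler} J. D. Vaaler: Bull. Amer. Math. Soc. {\bf 12} (1985) 183.
\bibitem{Logan} D. L. Donoho and B. F. Logan: SIAM J. Appl. Math. {\bf 52} (1992)
577.
\bibitem{Littmann} F. Littmann: SIAM J. Math. Anal. {\bf 45} (2013) 732.
\bibitem{Boas} R. P. Boas: {\it Entire Functions} (Academic Press, New York, 1954),
\S7.5.
\bibitem{Chu} L. J. Chu: J. Appl. Phys. {\bf 19} (1948) 1163.
\bibitem{CMS} For its use with impedance walls, see T. Chaumont-Frelet, A. Moiola
and E. A. Spence: arXiv:2301.07092, and references therein.
\bibitem{Morawetz} C. S. Morawetz: Proc. R. Soc. London A {\bf 306} (1968) 291.
\end{thebibliography}
\end{document}
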